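\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}

\title{A Short Proof of the Consistency of Pseudolikelihood\\ in Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inverse temperature of an Ising model can be estimated from one spin configuration by maximizing the pseudolikelihood. Bhattacharya and Mukherjee (\textit{Bernoulli} \textbf{24} (2018) 493--525) proved, under two technical conditions, that this estimate has error $O_P(a_N^{-1/2})$ if the log-partition function is of order $a_N$ near the true parameter. We give a short, self-contained proof of their theorem. It consists of one deterministic inequality and two moment bounds, and uses neither exchangeable pairs nor truncation. By averaging the same bounds over the temperature, we also show that both technical conditions and the upper bound on the log-partition function can be dropped. For interaction matrices of bounded operator norm, the error is $O_P(F_N^{-1/2})$ as soon as the log-partition function $F_N$ diverges at the true parameter, even if that parameter is critical.
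\end{abstract}

\section{Introduction}\label{sec:intro}

Ising models describe binary observations that interact in pairs, such as the spins of a magnet or the labels on the vertices of a network. The interactions are recorded in a known symmetric $N\times N$ matrix $J_N$ with zero diagonal, whose entries may have either sign. The Hamiltonian is $H_N(\tau):=\ip{\tau}{J_N\tau}$, and at inverse temperature $\beta\ge0$ the configuration $\sigma$ has the law
\begin{equation}\label{pmf}
\P_\beta(\sigma=\tau)=2^{-N}\exp\Bigl\{\tfrac12\beta H_N(\tau)-F_N(\beta)\Bigr\},\qquad \tau\in\{-1,1\}^N.
\end{equation}
Thus $\P_0$ is the uniform measure, and the \textit{log-partition function} is $F_N(\beta)=\log\E_0e^{\beta H_N(\sigma)/2}$.

Suppose one configuration is observed and $\beta$ is to be estimated. Since $F_N$ can rarely be computed, the usual choice is Besag's maximum pseudolikelihood estimator (MPLE) \cite{besag74,besag75}. For matrices of bounded operator norm, Chatterjee \cite{chatterjee} proved that the MPLE is $\sqrt N$-consistent\footnote{Estimators $\hat\beta_N$ are \textit{$r_N$-consistent} at $\beta_0$ if $r_N|\hat\beta_N-\beta_0|=O_P(1)$ under $\P_{\beta_0}$ as $N\to\infty$.} at $\beta_0$ when $F_N(\beta_0)$ grows linearly in $N$. Bhattacharya and Mukherjee \cite{BM} extended this to sublinear growth, which occurs at high temperature on graphs of large degree. Their main theorem gives $\sqrt{a_N}$-consistency when $F_N$ is of order $a_N$ on both sides of $\beta_0$, subject to two further conditions.

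Later work has enlarged the class of models. Mukherjee, Son and Bhattacharya \cite{tensor} treated tensor interactions at the rate $\sqrt N$, again by exchangeable pairs and truncation. Ghosal and Mukherjee \cite{GM} added an external field, and Deb \cite{deb} proved central limit theorems at the scale $\sqrt N$, in both cases for matrices with bounded row sums. The result closest to that of \cite{BM} is due to Dagan, Daskalakis, Dikkala and Kandiros \cite[Section 2.4]{DDDK}. By conditioning on sets of spins to reach Dobrushin's regime, they estimate $\beta_0$ with error $O(F_N(\beta_0)^{-1/2}(\log\log N+\log(1/\eta)))$ with probability $1-\eta$. They assume that $\max_i\sum_j|J_N(i,j)|$ is bounded, which excludes the Sherrington--Kirkpatrick model, for example.

In this paper we give a short proof of the theorem of Bhattacharya and Mukherjee in its full generality (Theorem~\ref{main}). The idea is to measure everything against the sum of the squared local fields, $\|J_N\sigma\|^2$. This one quantity controls both the variance of the pseudolikelihood score and the slope of the score, and its mean can be bounded in a few lines. With a small additional argument, the same lemmas show that the MPLE is $\sqrt{F_N(\beta_0)}$-consistent whenever the operator norms are bounded and $F_N(\beta_0)\to\infty$ (Theorem~\ref{strong}). This statement appears to be new.

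\subsection{Organization}
Section~\ref{sec:results} states the two theorems and compares the argument with earlier ones. Theorem~\ref{main} is proved in Section~\ref{sec:pfmain}, from two lemmas whose proofs make up Appendix~\ref{app:lemmas}. Section~\ref{sec:pfstrong} and Appendix~\ref{app:frob} contain the proof of Theorem~\ref{strong} and are not needed for Theorem~\ref{main}.

\section{Consistency of the MPLE}\label{sec:results}

Let $m_i(\sigma):=\sum_{j}J_N(i,j)\sigma_j$ be the \textit{local field} at site $i$. It does not involve $\sigma_i$, and \eqref{pmf} gives
\begin{equation}\label{condmean}
\E_\beta\bigl(\sigma_i\mid(\sigma_j)_{j\ne i}\bigr)=\tanh(\beta m_i(\sigma)).
\end{equation}
The pseudolikelihood is the product over $i$ of the conditional probabilities of $\sigma_i$ given the other spins. Its logarithmic derivative at the parameter value $x$ is the \textit{score}
\begin{equation}\label{score}
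L_\sigma(x):=\sum_{i=1}^Nm_i(\sigma)\bigl(\sigma_i-\tanh(xm_i(\sigma))\bigr)=H_N(\sigma)-\sum_{i=1}^Nm_i(\sigma)\tanh(xm_i(\sigma)).
\end{equation}
As in \cite{BM,chatterjee}, where the score is divided by $N$, the MPLE is
\[
\hat\beta_N:=\inf\{x\ge0:L_\sigma(x)=0\},\qquad\inf\emptyset:=\infty .
\]
We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|J_N\|_F^2:=\sum_{i,j}J_N(i,j)^2$.

\begin{thm}[{\cite[Theorem 2.1]{BM}}]\label{main}
Fix $\beta_0>0$, and let $\sup_N\|J_N\|<\infty$ and $a_N\to\infty$. Suppose that for some $\delta\in(0,\beta_0]$,
\begin{equation}\label{maincond}
0<\liminf_{N\to\infty}\frac{F_N(\beta_0-\delta)}{a_N}\le\limsup_{N\to\infty}\frac{F_N(\beta_0+\delta)}{a_N}<\infty,
\end{equation}
and that
\begin{enumerate}
\item[\textup{(a)}] $\displaystyle\limsup_{K\to\infty}\limsup_{N\to\infty}\frac1{a_N}\E_{\beta_0}\sum_{i=1}^N|m_i(\sigma)|\mathbf 1\{|m_i(\sigma)|>K\}=0$,
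\item[\textup{(b)}] $\|J_N\|_F^2=O(a_N)$.
\end{enumerate}
Then $\hat\beta_N$ is $\sqrt{a_N}$-consistent at $\beta_0$.
\end{thm}

The proof is in Section~\ref{sec:pfmain}. It keeps the plan of Chatterjee \cite{chatterjee}, which is to show that the score is small and steep at $\beta_0$. In \cite{BM}, smallness comes from Chatterjee's variance formula for an exchangeable pair, which is expanded into three terms that are estimated one at a time. Steepness comes from truncating the local fields, with condition (a) accounting for the discarded part. Both steps become shorter once we know that
\[
Q_N(\sigma):=\sum_{i=1}^Nm_i(\sigma)^2=\|J_N\sigma\|^2
\]
has mean $O(a_N)$. The variance of the score then needs only a crude bound on a gradient. The truncation is replaced by one application of Jensen's inequality, and condition (a) is never used.

Several ingredients are borrowed. Bounding the second moment of a conditionally centered sum by setting one coordinate to zero is a device of Chatterjee and Dembo \cite{CD}, also used in \cite{basak,deb,GM}. The second-order Taylor expansion, which exploits the operator norm when $J_N$ has entries of both signs, comes from \cite{chatterjee,BM}. The computation of $\E_\beta H_N$ and its bound by convexity are from \cite[Lemma A.1]{BM}, and the tail bound \eqref{lowertail} is a simpler form of \cite[Lemma 5.1(a)]{BM}. What we add is the bound on $\E_\beta Q_N$, the inequality of Lemma~\ref{det}, and the argument for the following theorem (see Section~\ref{sec:pfstrong} for the proof).

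\begin{thm}\label{strong}
Fix $\beta_0>0$, and let $\sup_N\|J_N\|<\infty$. If $F_N(\beta_0)\to\infty$, then $\hat\beta_N$ is $\sqrt{F_N(\beta_0)}$-consistent at $\beta_0$.
\end{thm}

\begin{remark}
Since $F_N$ is non-decreasing, Theorem~\ref{strong} shows that conditions (a) and (b) and the upper bound in \eqref{maincond} can all be deleted from Theorem~\ref{main}. In particular, it applies at points where the order of $F_N$ jumps. It complements \cite[Theorem 2.3]{BM}, which says that no estimator is consistent on $[0,\beta_0]$ when $F_N(\beta_0)$ is bounded. Compared with \cite{DDDK}, it has no row-sum condition and no factor $\log\log N$, but it does not give their logarithmic dependence on the failure probability.
\end{remark}

\section{Proof of consistency of the MPLE}\label{sec:pfmain}

Dividing $J_N$ by a constant $M>0$ and multiplying $\beta_0$ and $\delta$ by $M$ preserves the law of $\sigma$ and the hypotheses, and multiplies $\hat\beta_N$ by $M$. So in the rest of the paper we assume that $\|J_N\|\le1$. We also drop $N$ and $\sigma$ from the notation, so that
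\[
m=J\sigma,\qquad H=\ip{\sigma}{m},\qquad Q=\|m\|^2,\qquad L=L_\sigma .
\]
The function $F$ is convex, with $F'(\beta)=\frac12\E_\beta H$ and $F(0)=F'(0)=0$. Hence it is non-negative and non-decreasing on $[0,\infty)$.

\subsection{Technical lemmas}

The first lemma is deterministic. It bounds the error of the MPLE in terms of $H$, $Q$ and the score, and is proved in Appendix~\ref{app:det}.

\begin{lem}\label{det}
For every $\beta>0$ and every configuration with $H>0$,
\begin{equation}\label{detbound}
\min\bigl\{|\hat\beta-\beta|,\,\beta\bigr\}\le\frac{2\beta|L(\beta)|}{H}\,e^{8\beta Q/H}.
\end{equation}
\end{lem}

The second lemma bounds $Q$ and the score in mean. It is proved in Appendix~\ref{app:moments}.

\begin{lem}\label{moments}
For every $\beta>0$,
\begin{enumerate}
\item[\textup{(i)}] $\E_\beta Q\le\beta\,\E_\beta H+2\|J\|_F^2$,
\item[\textup{(ii)}] $\E_\beta L(\beta)^2\le(4+5\beta)\,\E_\beta Q+\beta\|J\|_F^2$.
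\end{enumerate}
\end{lem}

\subsection{Completing the proof of Theorem \ref{main}}

On the event $\{\beta_0H<F(\beta_0)\}$, the density of $\P_{\beta_0}$ with respect to $\P_0$ is at most $e^{-F(\beta_0)/2}$. Therefore
\begin{equation}\label{lowertail}
\P_{\beta_0}\bigl(H<F(\beta_0)/\beta_0\bigr)\le e^{-F(\beta_0)/2}.
\end{equation}
As $F(\beta_0)\ge F(\beta_0-\delta)$, condition \eqref{maincond} gives a constant $c>0$ such that $H\ge ca_N$ with probability tending to one.

By convexity, $\E_{\beta_0}H=2F'(\beta_0)\le2F(\beta_0+\delta)/\delta=O(a_N)$. Lemma~\ref{moments}, condition (b) and Markov's inequality now give $Q=O_P(a_N)$ and $L(\beta_0)=O_P(\sqrt{a_N})$. Hence, by Lemma~\ref{det},
\[
\min\bigl\{|\hat\beta-\beta_0|,\,\beta_0\bigr\}=O_P\bigl(a_N^{-1/2}\bigr).
\]
Since $a_N\to\infty$, the minimum equals $|\hat\beta-\beta_0|$ with probability tending to one. \qed

\section{Proof of Theorem \ref{strong}}\label{sec:pfstrong}

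Two things have to be added. The first is that the Frobenius norm is always dominated by the mean of the Hamiltonian. This is proved in Appendix~\ref{app:frob}.

\begin{lem}\label{frob}
For every $\beta>0$, we have $\|J\|_F^2\le\bigl(3\beta+(1+\beta^{-1})e^{2\beta}\bigr)\,\E_\beta H$.
\end{lem}

Put $G(\beta):=Q+L(\beta)^2$. By Lemmas \ref{moments} and \ref{frob}, there is a constant $C$, depending only on $\beta_0$, such that
\begin{equation}\label{Gbound}
\E_\beta G(\beta)\le CF'(\beta)\qquad\text{for all }\beta\in[\beta_0/2,\beta_0].
\end{equation}
At a critical point $F'(\beta_0)$ may be much larger than $F(\beta_0)$, so \eqref{Gbound} at $\beta_0$ alone is too weak. The second addition is to average it over $\beta$. Define
\[
Y:=\int_{\beta_0/2}^{\beta_0}G(\beta)\,e^{-(\beta_0-\beta)H/2}\,\mathrm d\beta .
\]
By \eqref{pmf}, the exponential factor turns $\P_{\beta_0}$ into $e^{F(\beta)-F(\beta_0)}\P_\beta$. Therefore
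\[
\E_{\beta_0}Y=\int_{\beta_0/2}^{\beta_0}e^{F(\beta)-F(\beta_0)}\,\E_\beta G(\beta)\,\mathrm d\beta\le C\int_{\beta_0/2}^{\beta_0}e^{F(\beta)-F(\beta_0)}F'(\beta)\,\mathrm d\beta\le C,
\]
and so $Y=O_P(1)$ under $\P_{\beta_0}$.

Take $N$ so large that $F(\beta_0)\ge2$, and work on the event $\{H\ge F(\beta_0)/\beta_0\}$, whose probability tends to one by \eqref{lowertail}. On this event the interval $[\beta_0-1/H,\beta_0]$ lies in $[\beta_0/2,\beta_0]$. Let $\beta_*$ minimize $G$ over the shorter interval. Then $Y\ge e^{-1/2}G(\beta_*)/H$, so that
\[
Q+L(\beta_*)^2\le2YH.
\]
Lemma~\ref{det} is deterministic, so it may be applied at the random point $\beta_*$. It gives
\[
\min\bigl\{|\hat\beta-\beta_*|,\,\beta_0/2\bigr\}\le2\beta_0\sqrt{2Y/H}\;e^{16\beta_0Y}=O_P\bigl(F(\beta_0)^{-1/2}\bigr).
\]
Since $F(\beta_0)\to\infty$ and $|\beta_*-\beta_0|\le1/H\le\beta_0/F(\beta_0)$, the theorem follows. \qed

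\appendix

\section{Proofs of technical lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{det}}\label{app:det}

Let $\varepsilon$ be the right side of \eqref{detbound}. We may assume that $\varepsilon<\beta$, and then $|L(\beta)|<H/2$. The weights $w_i:=m_i\tanh(\beta m_i)$ satisfy $0\le w_i\le\min\{\beta m_i^2,|m_i|\}$, and their sum is $W=H-L(\beta)>H/2$. For $x\in[0,2\beta]$, the bound $\sech u\ge e^{-|u|}$ and Jensen's inequality give
\[
-L'(x)=\sum_{i}m_i^2\sech^2(xm_i)\ge\frac1\beta\sum_iw_ie^{-4\beta|m_i|}\ge\frac W\beta\exp\Bigl\{-\frac{4\beta}W\sum_iw_i|m_i|\Bigr\}\ge\frac H{2\beta}\,e^{-8\beta Q/H}.
\]
The last expression times $\varepsilon$ equals $|L(\beta)|$. Hence $L(\beta-\varepsilon)\ge0\ge L(\beta+\varepsilon)$, and $L$ has a zero within distance $\varepsilon$ of $\beta$. Since $H>0$ forces $m\neq0$, the function $L$ is strictly decreasing, and this zero is $\hat\beta$. \qed

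\subsection{Proof of Lemma \ref{moments}}\label{app:moments}

Write $\E=\E_\beta$, $t_j:=\tanh(\beta m_j)$ and $\xi_j:=\sigma_j-t_j$. By \eqref{condmean},
\begin{equation}\label{orth}
\E\bigl[\xi_jf(\sigma)\bigr]=0\quad\text{whenever $f$ does not depend on $\sigma_j$.}
\end{equation}
Taking $f=t_j$ and $f=m_j$, and using $t_j^2\le\beta m_jt_j$, we get
\begin{equation}\label{basic}
\E\,\xi_j\sigma_j=1-\E t_j^2,\qquad\E\ip mt=\E H,\qquad\E\|t\|^2\le\beta\,\E H.
\end{equation}
Let $\nu_j:=\sum_iJ(i,j)^2$ be the $j$th diagonal entry of $J^2$. Then $\nu_j\le\|J\|^2\le1$ and $\sum_j\nu_j=\|J\|_F^2$.

\medskip
(i) The $j$th coordinate of $Jm=J^2\sigma$ is $\nu_j\sigma_j$ plus a term that does not depend on $\sigma_j$. So \eqref{orth} and \eqref{basic} give $\E\ip\xi{Jm}=\sum_j\nu_j\E\,\xi_j\sigma_j\le\|J\|_F^2$. Moreover,
\[
Q=\ip\sigma{Jm}=\ip\xi{Jm}+\ip t{Jm}\le\ip\xi{Jm}+\tfrac12\|t\|^2+\tfrac12Q .
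\]
Taking expectations, $\E Q\le2\|J\|_F^2+\E\|t\|^2\le2\|J\|_F^2+\beta\,\E H$.

\medskip
(ii) Let $r(u):=u\tanh(\beta u)$. Then
\[
|r''(u)|=2\beta\sech^2(\beta u)\,|1-\beta u\tanh(\beta u)|\le2\beta,
\]
because $|1-v\tanh v|\le\max\{1,|v|\}\le\cosh v$. As $r'(0)=0$, also $|r'(u)|\le2\beta|u|$. For $y\in\R^N$ put
\[
g(y):=\ip y{Jy}-\sum_ir\bigl((Jy)_i\bigr),\qquad\text{so that}\qquad g(\sigma)=L(\beta)=\sum_jm_j\xi_j .
\]
The gradient $\nabla g(\sigma)=2m-J(r'(m_i))_{i\le N}$ has norm at most $2(1+\beta)\sqrt Q$. Since $J(j,j)=0$, we have $|\partial_j^2g|\le2\beta\nu_j$ everywhere. Let $\sigma^{(j)}$ be $\sigma$ with its $j$th coordinate replaced by $0$, and let $\Delta_j:=g(\sigma)-g(\sigma^{(j)})$. Taylor's formula gives $|\Delta_j|\le|\partial_jg(\sigma)|+\beta\nu_j$. As $\sum_j\nu_j^2\le\|J\|_F^2$, it follows that
\[
\|\Delta\|\le2(1+\beta)\sqrt Q+\beta\|J\|_F .
\]
Finally, apply \eqref{orth} with $f=m_jg(\sigma^{(j)})$, and then use $|\xi_j|\le2$ and the Cauchy--Schwarz inequality:
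\[
\E L(\beta)^2=\E\sum_jm_j\xi_j\Delta_j\le2\,\E\bigl[\sqrt Q\,\|\Delta\|\bigr]\le4(1+\beta)\,\E Q+\beta\bigl(\E Q+\|J\|_F^2\bigr).
\]
This is the bound in (ii). \qed

\section{Proof of Lemma \ref{frob}}\label{app:frob}

We keep the notation of Appendix~\ref{app:moments} and bound $\E\ip t{J\xi}$ from both sides. By \eqref{basic},
\[
\E\ip t{J\xi}=\E\ip tm-\E\ip t{Jt}\le(1+\beta)\,\E H .
\]
For the lower bound, note that $t_{ij}:=\tanh\bigl(\beta m_i-\beta J(i,j)\sigma_j\bigr)$ does not depend on $\sigma_j$. By the mean value theorem, $t_i-t_{ij}=\beta J(i,j)\sigma_j\sech^2\theta_{ij}$, where $|\theta_{ij}-\beta m_i|\le\beta|J(i,j)|\le\beta$. Since $\log\cosh$ is $1$-Lipschitz, $\sech^2\theta_{ij}\ge e^{-2\beta}(1-t_i^2)$. Using \eqref{orth}, then $0\le\xi_j\sigma_j\le2$, and then \eqref{basic} and $\nu_j\le1$, we obtain
\begin{align*}
\E\ip t{J\xi}&=\sum_{i,j}J(i,j)\,\E\bigl[\xi_j(t_i-t_{ij})\bigr]\\
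&\ge\beta e^{-2\beta}\sum_{i,j}J(i,j)^2\,\E\bigl[\xi_j\sigma_j-2t_i^2\bigr]
\ge\beta e^{-2\beta}\bigl(\|J\|_F^2-3\beta\,\E H\bigr).
\end{align*}
The lemma follows by comparing the two bounds. \qed

\end{document}
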